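\documentclass[preprintnumbers]{revtex4}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\allowdisplaybreaks
\begin{document}
\title{Lifetime of Spatially Hyperbolic Gravitating Sources with Arbitrary Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask what kind of matter can generate the hyperbolically symmetric vacuum with mass parameter $M$ and cosmological constant $\Lambda$. Earlier studies found negative energy by imposing the same symmetry on the source. We allow a source of any shape, topology, composition and time dependence. If it is causally regular and obeys the averaged null energy condition, the vacuum field at a radius $R<3M$ lasts for a proper time less than $\pi R/\sqrt{6M/R-2}$, whatever the value of $\Lambda$. For $\Lambda\geq0$ this covers the whole static region. A source that lasts longer is crossed by a light ray carrying an explicit amount of negative null energy. A similar lifetime bound holds for compact cross-sections when $R<8M/3$. Three families of sources are then constructed. The first attains the bound asymptotically near the horizon. The second consists of smooth compact bodies of positive energy density, which the symmetric theory forbids. The third obeys the null energy condition forever at any $R>3M$, so the radius $3M$ cannot be increased.
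\end{abstract}
\maketitle

\section{Introduction}

General relativity with a cosmological constant $\Lambda$ has a static vacuum solution in which the spheres of the Schwarzschild--de Sitter metric are replaced by hyperbolic planes. For a positive mass parameter $M$ it has a repulsive naked singularity at $r=0$. It is natural to ask which matter distributions can take the place of this singularity.

Herrera and Witten \cite{HW} proposed the solution with $\Lambda=0$ as a static description of a black hole interior. Maciel \emph{et al.} \cite{MLM} found that static hyperbolically symmetric fluids require a violation of the weak energy condition. Herrera \emph{et al.} \cite{HDO} developed the theory of anisotropic fluids with this symmetry. They found that the energy density is negative and that the fluid cannot reach the centre, which has to be empty or filled with matter of a different symmetry. They later treated time-dependent symmetric fluids \cite{HDO2}. Yousaf \cite{Y} included $\Lambda$ in the static analysis and again reported a negative density, surrounding a Minkowskian core. Lobo and Mimoso \cite{LM}, \'Avalos \emph{et al.} \cite{ABFC} and Muniz \emph{et al.} \cite{Mu} constructed hyperbolic wormholes, also with negative density. Recently, Abell\'an and Brito \cite{AB} computed the amount of exotic matter in a thin-shell model of this kind.

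All of these conclusions come from the symmetric field equations, so they do not constrain a core without symmetry. The static Minkowskian core does not settle the matter. The junction conditions would require an umbilic surface of negative curvature in Euclidean space, which the Gauss equation excludes. We therefore make no assumption on the symmetry, topology or time dependence of the source. We show that in this generality the negativity of the density is false, at least for compact cross-sections. What survives is a violation of the averaged null energy condition, which must occur within an explicit finite time. This implies the violation of the weak energy condition, and it cannot be absorbed into $\Lambda$.

The use of fastest light rays goes back to Friedman \emph{et al.} \cite{FSW}, Penrose \emph{et al.} \cite{PSW} and Gao and Wald \cite{GW}. Chru\'sciel \emph{et al.} \cite{CGS} compared the expansions at the two ends of a fastest ray between trapped sections of timelike boundaries, and we borrow that idea. Our new ingredient is a pair of tilted sections of one boundary, which stay trapped while they become null in a finite time. Regular initial data with higher genus ends were obtained for $\Lambda<0$ by Chru\'sciel \emph{et al.} \cite{CDW}. Our positive density bodies have $\Lambda\geq0$ and an exactly symmetric exterior.

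Section \textbf{II} describes the exterior and the class of sources. Section \textbf{III} derives the focusing inequality, and section \textbf{IV} turns it into lifetime bounds. Section \textbf{V} presents three families of sources and their energy conditions. The last section summarizes the results and their limits.

\section{Hyperbolic Exterior and Matter Content}

We use the signature $(-,+,+,+)$ and the field equations $G_{\alpha\beta}+\Lambda g_{\alpha\beta}=8\pi T_{\alpha\beta}$. The exterior is
\begin{equation}\label{ext}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2h,\qquad f=\frac{2M}{r}-1-\frac{\Lambda r^2}{3},\qquad M>0 .
\end{equation}
Here $(\Sigma,h)$ is a complete connected surface of curvature $-1$. It is either the hyperbolic plane $\mathbb H^2$, as in \cite{HDO,Y}, or a quotient of it. The metric printed in \cite{Y} has the opposite sign in front of $\Lambda$; we allow both signs. Fix a radius $R$ with $f(R)>0$ and put
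\begin{equation}\label{bc}
b=\sqrt{f(R)},\qquad c=\frac1b\left(\frac{3M}{R}-1\right),\qquad \eta=\frac{bt}{R}.
\end{equation}
Since $Rf'(R)/2=b^2-bc$, the cylinder $r=R$, with outward normal $n=b\,\partial_r$, has the fundamental forms
\begin{equation}\label{forms}
\gamma=R^2(-d\eta^2+h),\qquad K=\frac bR\,\gamma+Rc\,d\eta^2 .
\end{equation}
Thus $K$ is positive on the null tangent vectors exactly when $R<3M$. For $\Lambda\geq0$ this always holds, because $f(R)>0$ forces $R<2M$.

By a \emph{source} we mean a smooth spacetime $\mathcal M$ with timelike boundary $B=I\times\Sigma$, where $I$ is an open interval of $\eta$, such that
\begin{itemize}
\item[(i)] $B$ has the fundamental forms \eqref{forms}, which is the Darmois matching to \eqref{ext};
\item[(ii)] $\mathcal M$ is globally hyperbolic, i.e., it has no closed causal curve and all sets $J^+(p)\cap J^-(q)$ are compact;
\item[(iii)] a future directed causal curve from $B$ to $B$ never arrives at a smaller $t$ than it started from.
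\end{itemize}
Condition (ii) excludes naked singularities but allows black holes. Condition (iii) holds whenever $t$ extends to a time function. The cylinder $B$ may be the surface of the matter or may lie in the vacuum around it. Further boundary components of the form \eqref{forms} with $c>0$ are allowed, so wormholes are included. The \emph{lifetime} is the proper time $\mathcal T=R|I|$ of a static observer on $B$. A static source whose optical metric is complete satisfies (ii) and (iii) with $\mathcal T=\infty$.

We say that the averaged null energy condition (ANEC) holds if $\int T_{\alpha\beta}k^\alpha k^\beta d\lambda\geq0$ on every null geodesic segment with both ends on $B$. Here $\lambda$ is an affine parameter and $k$ is the tangent. This follows from the pointwise null energy condition (NEC), and hence from each of the weak, strong and dominant energy conditions.

A globally hyperbolic spacetime with timelike boundary has a closed causal relation, and it is diffeomorphic to $\mathbb R\times S$ for a three-manifold $S$ with boundary \cite{AFS}. A covering space of a source is again a source. Indeed, causal curves in a compact set have bounded length in an auxiliary Riemannian metric, so limit curves can also be taken in the covering.

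Let $R<3M$ from here to the end of section \textbf{IV}. In order to use ordinary causality theory, extend $\mathcal M$ smoothly across its boundary to a spacetime $\widehat{\mathcal M}$ without boundary. In Gaussian coordinates $g=ds^2+\gamma_s$, with $s>0$ outside $\mathcal M$, we have
\begin{equation}\nonumber
\gamma_s=\left(1+\frac{2sb}{R}\right)\gamma+2sRc\,d\eta^2+O(s^2).
\end{equation}
If the extension is thin enough, every $\gamma_s$-causal vector with $s>0$ is therefore $\gamma$-timelike. Replacing $s$ by $\min(s,0)$ then maps causal curves to causal curves. So two points of $\mathcal M$ are causally related in $\widehat{\mathcal M}$ only if they are so related in $\mathcal M$. Timelike curves will be taken in $\widehat{\mathcal M}$.

A null geodesic tangent to the boundary has $d^2s/d\lambda^2=K(k,k)>0$ there. Hence a null geodesic segment contained in $\mathcal M$ meets the boundary only at its ends, and transversally. In particular, a null curve lying in $B$ is not a geodesic. It follows from \cite[Prop.~10.46]{ON} that \emph{the ends of a null curve in $B$ are joined by a timelike curve}.

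\section{Focusing of Light Rays with Cosmological Constant}

Consider a section $\eta=u$ of $B$, where $u$ is a smooth function with $|\nabla u|<1$. Gradients, norms and divergences refer to $h$. Put
\begin{equation}\nonumber
W=\sqrt{1-|\nabla u|^2},\qquad \mathbf v=\frac{\nabla u}{W},\qquad U=\frac{\partial_\eta+\nabla u}{RW}.
\end{equation}
Then $1/W=\sqrt{1+|\mathbf v|^2}$, and $U$ is the future unit normal of the section within $B$. The divergence of $U$ along the section is $R^{-1}\mathrm{div}\,\mathbf v$. The induced metric is $R^2(h-du^2)$, so by \eqref{forms} the trace of $K$ over the section is $R^{-1}(2b+c|\mathbf v|^2)$. The ingoing null normal that has frequency $\omega$ for the static observer is $k=\omega W(U-n)$. Its expansion is
\begin{equation}\label{exp}
\Theta=\frac{\omega W}{R}\left(\mathrm{div}\,\mathbf v-2b-c|\mathbf v|^2\right).
\end{equation}
By time reversal, the future outgoing null normal of a section $\eta=a-u$, with $a$ constant, has the expansion \eqref{exp} with the opposite sign. For $\epsilon\geq0$ we call $u$ \emph{$\epsilon$-trapped} if everywhere
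\begin{equation}\label{trap}
\mathrm{div}\,\mathbf v<2b+c|\mathbf v|^2-\epsilon\sqrt{1+|\mathbf v|^2},
\end{equation}
that is, if $\Theta<-\epsilon\omega/R$.

Let $\Pi:\mathbb H^2\to\Sigma$ be the covering map. Take two $\epsilon$-trapped functions $u_1,u_2\geq0$ on $\mathbb H^2$ that tend to $+\infty$ at infinity. They define immersed sections $C_1$ and $C_2(a)$, made of those points
\begin{equation}\nonumber
p(\zeta)=\big(u_1(\zeta),\Pi\zeta\big),\qquad q_a(\zeta')=\big(a-u_2(\zeta'),\Pi\zeta'\big)
\end{equation}
which lie in $B$. These sections are disjoint as long as $a$ is less than
\begin{equation}\label{a0}
a_0=\min\{u_1(\zeta)+u_2(\zeta'):\ \Pi\zeta=\Pi\zeta'\}.
\end{equation}
Suppose that a future directed causal curve runs from $C_1$ to $C_2(a_1)$, for some $a_1<a_0$ with $[0,a_1]\subset I$.

Consider all triples $(a,\zeta,\zeta')$ with $a\leq a_1$ and $q_a(\zeta')\in J^+(p(\zeta))$. By (iii) they satisfy
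\begin{equation}\nonumber
0\leq u_1(\zeta)\leq a-u_2(\zeta')\leq a_1 .
\end{equation}
The growth of $u_1,u_2$ and the closedness of the causal relation make this set of triples compact. Choose a triple with the least $a$, and call the corresponding points $p$ and $q$. They are distinct because $a<a_0$. No timelike curve runs from $C_1$ to $C_2(a)$, since otherwise $a$ could be lowered.

A causal curve in $\mathcal M$ from $p$ to $q$ is therefore an achronal null geodesic. It is normal to both sections and has no focal point of either of them strictly between $p$ and $q$ \cite[Thm.~10.51]{ON}. By section \textbf{II} it is transversal to $B$, so it is ingoing at $p$ and outgoing at $q$.

Let $o$ be an intermediate point of this ray. The null normals of $C_1$ near $p$ and of $C_2(a)$ near $q$ generate two null hypersurfaces, which are smooth and tangent to each other at $o$. Let $\Theta_1$ and $\Theta_2$ be their expansions with respect to $k$. The second hypersurface does not enter the future side of the first, as that would give a timelike curve from $C_1$ to $C_2(a)$. In a spacelike slice through $o$, the second wave front thus lies ahead of the first and touches it at $o$. Comparing their mean curvatures gives $\Theta_2(o)\leq\Theta_1(o)$.

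The cosmological constant drops out of the field equations on contraction with $k^\alpha k^\beta$. The Raychaudhuri equation then gives $d\Theta_i/d\lambda\leq-8\pi T_{\alpha\beta}k^\alpha k^\beta$. We integrate this for $\Theta_1$ from $p$ to $o$, and for $\Theta_2$ from $o$ to $q$. Adding the results, we find
\begin{equation}\label{neg}
8\pi\int_p^qT_{\alpha\beta}k^\alpha k^\beta d\lambda\leq\Theta_1(p)-\Theta_2(q)<-\frac{\epsilon\,(\omega_p+\omega_q)}{R},
\end{equation}
where $\omega_p$ and $\omega_q$ are the frequencies at entry and exit. We have proved the following criterion.

\medskip\noindent\textbf{Contact criterion.} \emph{If a future directed causal curve joins $C_1$ to $C_2(a_1)$, with $a_1<a_0$ and $[0,a_1]\subset I$, then some achronal null geodesic segment with ends on $B$ satisfies \eqref{neg}.}

\section{Lifetime of Hyperbolic Sources}

The term $c|\mathbf v|^2$ in \eqref{trap} lets $\mathbf v$ blow up within a finite distance, so a trapped section can become almost null. We arrange that the two sections almost touch along a null curve of $B$. The timelike curve between its ends then triggers the contact criterion.

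\subsection{The Hyperbolic Plane}

Let $\Sigma=\mathbb H^2$, written as $h=dx^2+\cosh^2\!x\,dy^2$. For $0\leq\epsilon<2\min(b,c)$ define
\begin{equation}\label{L}
L_\epsilon=2\int_1^\infty\frac{dz}{cz^2-\epsilon z+2b-c}.
\end{equation}
The denominator is positive at $z=1$ and increasing, so $L_\epsilon$ is finite and continuous in $\epsilon$. Suppose that $\mathcal T>RL_\epsilon$. Choose $\epsilon'$ slightly larger than $\epsilon$, a small $\ell>0$, and the origin of $\eta$, so that $[0,L_{\epsilon'}+2\ell]\subset I$.

Let $V(x)$ be the solution of
\begin{equation}\nonumber
V'=Q(V),\qquad Q(V)=2b+cV^2-\epsilon'\sqrt{1+V^2}>0,
\end{equation}
that tends to $+\infty$ as $x\uparrow-\ell$. It vanishes at one point $x_0<-\ell$. The substitution $z=\sqrt{1+V^2}$ gives
\begin{equation}\label{half}
\int_{x_0}^{-\ell}\frac{V\,dx}{\sqrt{1+V^2}}=\frac{L_{\epsilon'}}{2}.
\end{equation}
For small $\delta>0$ take a smooth function $\xi$ with $0\leq\xi'\leq1$, which equals $x$ on $[x_0,-\ell-2\delta]$ and is constant for $x\leq x_0-\delta$ and for $x\geq-\ell-\delta$. Put
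\begin{equation}\nonumber
v(x)=V(\xi(x)),\qquad \varphi(x)=\int_{x_0}^x\frac{v\,d\tilde x}{\sqrt{1+v^2}}.
\end{equation}
The function $\varphi$ is convex and nonnegative. It grows linearly at both ends, and $\sup|\varphi'|<1$.

For $u=\varphi(x)$ we have $\mathrm{div}\,\mathbf v=v'+v\tanh x$, with $v'=\xi'Q(v)\leq Q(v)$. There are three ranges.
\begin{itemize}
\item For $x\leq x_0$ we have $v=O(\delta)$, so $\mathrm{div}\,\mathbf v\leq Q(v)+O(\delta)$.
\item For $x_0\leq x\leq0$ we have $v\tanh x\leq0$, so $\mathrm{div}\,\mathbf v\leq Q(v)$.
\item For $x\geq0$, $v$ is a constant that tends to infinity as $\delta\to0$, so $\mathrm{div}\,\mathbf v\leq v\leq Q(v)$.
\end{itemize}
For small $\delta$, inequality \eqref{trap} thus holds with a margin of at least $(\epsilon'-\epsilon)/2$.

The function $\sqrt{1+y^2}$ has bounded gradient and Hessian on $\mathbb H^2$. This is because $|\nabla y|=1/\cosh x$, and the only nonzero orthonormal component of $\nabla^2y$ is the mixed one, $-\tanh x/\cosh x$. The Hessian of $\varphi$ is bounded as well. Hence, for $\delta'>0$ small enough in terms of $\delta$, the functions
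\begin{equation}\nonumber
u_1=\varphi(x)+\delta'\left(\sqrt{1+y^2}-1\right),\qquad u_2=\varphi(-x)+\delta'\left(\sqrt{1+y^2}-1\right)
\end{equation}
are $\epsilon$-trapped. They are nonnegative and tend to infinity at infinity. By convexity, \eqref{a0} gives $a_0=2\varphi(0)$. We take $a_1=a_0-\delta$.

As $\delta\to0$, Eq.~\eqref{half} gives $\varphi(-\ell)\to L_{\epsilon'}/2$ and $a_1\to L_{\epsilon'}+2\ell$. In the coordinates $(\eta,x,y)$, the points
\begin{equation}\nonumber
\big(\varphi(-\ell),-\ell,0\big)\in C_1,\qquad \big(a_1-\varphi(-\ell),\ell,0\big)\in C_2(a_1)
\end{equation}
converge to $(L_{\epsilon'}/2,-\ell,0)$ and $(L_{\epsilon'}/2+2\ell,\ell,0)$. These are the ends of a null curve in $B$, so a timelike curve joins them. That is an open condition, and the contact criterion applies for small $\delta$. Finally, $L_0<2\int_0^\infty dV/(2b+cV^2)=\pi/\sqrt{2bc}$. This establishes our main result.

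\medskip\noindent\textbf{Result 1.} \emph{Let $\Sigma=\mathbb H^2$, $R<3M$ and $0\leq\epsilon<2\min(b,c)$, with $\Lambda$ arbitrary. Every source with $\mathcal T>RL_\epsilon$ is crossed by an achronal null geodesic segment obeying \eqref{neg}. In particular, every source that satisfies the ANEC has}
\begin{equation}\label{main}
\mathcal T\leq2R\int_1^\infty\frac{dz}{cz^2+2b-c}<\frac{\pi R}{\sqrt{6M/R-2}}.
\end{equation}

For $\Lambda\geq0$ we have $bc>b^2$ and $6M/R>3$. In that case \eqref{main} gives $\mathcal T<\pi R$, and every eternal source contains rays obeying \eqref{neg} for each $\epsilon<2\sqrt{f(R)}$.

\subsection{Quotients of the Hyperbolic Plane}

Now let $\Sigma$ be arbitrary, and let $R<8M/3$, which is equivalent to $2bc>1/4$.

We may assume that $\Sigma$ is noncompact. Otherwise we pass to the universal covering $\mathbb R\times\widetilde S$ of the source and take a boundary component over $B$. A closed boundary surface of the simply connected three-manifold $\widetilde S$ must be a sphere, because two loops that cross once on it cannot both bound in $\widetilde S$. The new hyperbolic cross-section is therefore noncompact. A ray that violates the ANEC in the covering projects to one in the source. Being complete and noncompact, $\Sigma$ contains minimizing geodesics of every length.

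In polar coordinates $h=d\theta^2+\sinh^2\theta\,d\phi^2$, let $Y$ be the regular solution of
\begin{equation}\label{leg}
Y''+\coth\theta\,Y'+2bc\,Y=0,\qquad Y(0)=1 .
\end{equation}
The function $Z=Y\sqrt{\sinh\theta}$ obeys $Z''+\left(2bc-\frac14+\frac1{4\sinh^2\theta}\right)Z=0$. By Sturm comparison, $Y$ has a first zero $\theta_*\leq\pi/\sqrt{2bc-1/4}$. On $[0,\theta_*)$ the function $V=-Y'/(cY)$ satisfies
\begin{equation}\label{ric}
V'+V\coth\theta=2b+cV^2,
\end{equation}
and it tends to $+\infty$ at $\theta_*$. It is increasing, because $V'(0)=b$ and at a first zero of $V'$ we would have $V''=V/\sinh^2\theta>0$, which is impossible. Define
\begin{equation}\label{Lstar}
L_*=2\int_0^{\theta_*}\frac{V\,d\theta}{\sqrt{1+V^2}}<2\theta_* .
\end{equation}

Suppose that $\mathcal T>RL_*$. Replace $b$ in \eqref{leg}--\eqref{Lstar} by a slightly smaller $\bar b$, with $c$ fixed, and mark the resulting quantities with a bar. By continuity we can arrange $[0,\bar L_*+2\ell]\subset I$ for some $\ell>0$. Take a smooth $\xi$ with $0\leq\xi'\leq1$, equal to $\theta$ for $\theta\leq\bar\theta_*-2\delta$ and constant for $\theta\geq\bar\theta_*-\delta$. Put $v=\bar V(\xi)$ and $\varphi=\int_0^\theta v\,d\tilde\theta/\sqrt{1+v^2}$. Since $\xi\leq\theta$,
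\begin{equation}\nonumber
v'+v\coth\theta\leq\bar V'(\xi)+\bar V(\xi)\coth\xi=2\bar b+cv^2<2b+cv^2 .
\end{equation}
Thus $\varphi(\theta)$ is $0$-trapped. It is convex, increasing and unbounded, and it is smooth at the origin because $\bar V$ is odd.

Choose a minimizing geodesic of length $2(\bar\theta_*+\ell)$ in $\Sigma$, and lift it to $\mathbb H^2$. Let $u_1$ and $u_2$ be $\varphi$ of the distances from the two ends of the lift. If $\Pi\zeta=\Pi\zeta'$, the two distances in \eqref{a0} add up to at least $2(\bar\theta_*+\ell)$. Hence $a_0=2\varphi(\bar\theta_*+\ell)$, and we again take $a_1=a_0-\delta$. Consider the points of $C_1$ and $C_2(a_1)$ over this geodesic, at distance $\bar\theta_*$ from its first and second end respectively. As $\delta\to0$ they tend to the ends of a null curve in $B$ along which $\eta$ increases by $2\ell$. The contact criterion applies as before.

\medskip\noindent\textbf{Result 2.} \emph{For any $\Sigma$, any $\Lambda$ and $R<8M/3$, every source that satisfies the ANEC has}
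\begin{equation}\label{quot}
\mathcal T\leq RL_*<\frac{2\pi R}{\sqrt{6M/R-9/4}}.
\end{equation}

Let us evaluate this near the horizon. For $\Lambda\geq0$, $f$ has one positive zero $r_H$, with surface gravity $\kappa=|f'(r_H)|/2=(3M/r_H-1)/r_H$. As $R\uparrow r_H$, we have $c\to\infty$ while $2bc\to2\kappa r_H\geq1$. The zero of $Y$ is simple, so $-Y'/Y=(\theta_*-\theta)^{-1}+O(1)$ uniformly in this limit. The map $w\mapsto w/\sqrt{c^2+w^2}$ has Lipschitz constant $1/c$, and therefore
\begin{equation}\nonumber
L_*=2\int_0^{\theta_*}\frac{dx}{\sqrt{1+c^2x^2}}+O(c^{-1})=\frac{2\ln c+O(1)}{c}.
\end{equation}
For the coordinate duration $\Delta t=\mathcal T/b$, the bound \eqref{quot} becomes
\begin{equation}\label{log}
\Delta t\leq\frac1\kappa\ln\frac1{f(R)}+O(1).
\end{equation}

\section{Three Families of Sources and Their Energy Conditions}

\subsection{Vacuum Cores}

Put $\varrho(r)=\int_0^rd\tilde r/f$, and take the part of \eqref{ext} with $0<r\leq R$ and $|t|<\varrho(r)$, assuming that $f>0$ on $(0,R]$. Both $t+\varrho$ and $t-\varrho$ are nondecreasing along future causal curves. On any set $J^+(p)\cap J^-(q)$, the quantities $\varrho\pm t$, and hence $r$, are thus bounded away from zero. The speed along $\Sigma$ is then bounded too, so these sets are compact. This region is a source with $T_{\alpha\beta}=0$ and $\Delta t=2\varrho(R)$.

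As $R\uparrow r_H$ we have $2\varrho(R)=\kappa^{-1}\ln(1/f(R))+O(1)$. Consequently, \emph{for $\Lambda\geq0$ and every $\Sigma$, the right side of \eqref{log} is the largest duration allowed by the ANEC, up to a bounded term.} Away from the horizon the first bound in \eqref{main} remains close to this example. For $\Lambda=0$ and $R=M$ it gives $\mathcal T\leq M$, while the example has $\mathcal T=(4\ln2-2)M\approx0.77M$. As $R\to0$, the ratio of the bound to the example tends to $2\pi/(3\sqrt3)\approx1.21$.

\subsection{Regular Cores with Positive Energy Density}

The vacuum core has a singular edge at $r=0$, $t=0$. We now construct cores that are smooth and compact. Let $0\leq\Lambda M^2\leq27/2$. Since $2M=r_H(1+\Lambda r_H^2/3)$, this means that $0\leq\Lambda r_H^2\leq6$. On a time-symmetric slice with scalar curvature $\mathcal R$, the energy density is given by $16\pi\mu=\mathcal R-2\Lambda$.

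Fix a genus $\mathfrak g\geq2$. Take $2\mathfrak g-2$ right-angled hyperbolic hexagons in which three alternate sides have a small length $l$. Glue these sides in pairs to form a connected orientable surface $D$ with geodesic boundary. Its double $\Sigma$ is a closed hyperbolic surface of genus $\mathfrak g$. The symmetry axes cut each hexagon into six quadrilaterals with three right angles and one angle $\pi/3$. By hyperbolic trigonometry, the centre is at a distance $d_0$ from the unglued sides, where $\cosh d_0=(2/\sqrt3)\cosh(l/2)$. Every point of $D$ is within $d_0$ of $\partial D$, by convexity of the distance from a geodesic. Put $\nu^2=8.1$. As $l\to0$ we have $\nu d_0\to\nu\ln\sqrt3<1.564$, so we can fix $l$ and $d_1$ with $d_0<d_1<\pi/(2\nu)$.

Let $F$ be smooth and nondecreasing, with $F(d)=\sin(\nu d)/\nu$ on $[0,d_1]$. In the universal covering of $D$, let $d_i$ now denote the distances from the boundary geodesics, indexed by $i\geq2$. Where $d_i\leq d_1$, the inequality $\tanh d\leq\tan(\nu d)/\nu$ gives
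\begin{equation}\nonumber
\Delta F(d_i)=-\nu^2F(d_i)+\tanh d_i\cos(\nu d_i)\leq-(\nu^2-1)F(d_i).
\end{equation}
Let $w$ be a regularized minimum of these functions $F(d_i)$ \cite[Lemma I.5.18]{De}. This operation is smooth, symmetric and concave, and its partial derivatives are nonnegative with sum one. Its value is at most the minimum, and falls short of it by at most a chosen small width. Arguments exceeding the minimum by twice that width drop out.

For a small enough width, only the locally finite set of indices with $d_i<d_1$ contributes. Thus $w$ descends to a smooth function on $D$. It is positive in the interior, and near $\partial D$ it equals $\sin(\nu d)/\nu$, where $d$ is the distance from $\partial D$. Concavity gives $\Delta w\leq-(\nu^2-1)w$.

We use the warped product device of Gromov and Lawson \cite{GL}. On $D\times[0,\pi]$, with the intervals over $\partial D$ collapsed to points, take the metric $h+w^2d\chi^2$. Near $\partial D$ it is
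\begin{equation}\nonumber
(\mathrm d d)^2+\frac{\sin^2(\nu d)}{\nu^2}\,\mathrm d\chi^2+\cosh^2\!d\;\mathrm dy^2,
\end{equation}
which is smooth on the product of a half disc and a circle. We obtain a compact handlebody whose boundary $\{\chi=0\}\cup\{\chi=\pi\}$ is totally geodesic and isometric to $(\Sigma,h)$. Its scalar curvature is
\begin{equation}\nonumber
\mathcal R=-2-\frac{2\Delta w}{w}\geq2(\nu^2-2)=12.2 .
\end{equation}
Multiply the metric by $(1-\delta z)^4$, where $z\geq0$ is a defining function of the boundary and $\delta>0$ is small. The new metric $g_1$ has $\mathcal R>12$, the same boundary metric, and outward mean curvature at least some $H_0>0$.

Choose any $R_0<r_H$ with $2\sqrt{f(R_0)}<H_0$. Let $\tilde f$ be $f$ with $M$ replaced by a smooth function $m(r)$, such that $m=M$ for $r\geq R_0$ and $m'<0$ for $r<R_0$. The metric $\tilde g=dr^2/\tilde f+r^2h$ has $\mu=-m'/(4\pi r^2)$, which is positive for $r<R_0$. Fix $R_1<R_0$ with $2\sqrt{\tilde f(R_1)}<H_0$. The metric $g=R_1^2g_1$ has $\mathcal R>12/R_1^2>2\Lambda$. Its boundary is isometric to the surface $r=R_1$ of $\tilde g$ and has larger mean curvature.

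Brendle \emph{et al.} \cite[Thm.~5]{BMN} proved the following. Let two metrics $g$ and $\tilde g$ on a compact manifold agree at the boundary, with $H_g>H_{\tilde g}$ there. Then some smooth metric equals $\tilde g$ near the boundary, equals $g$ outside a prescribed collar, and has scalar curvature at least $\min(\mathcal R_g,\mathcal R_{\tilde g})$ minus a prescribed positive error. We identify our two collars by Gaussian coordinates, apply this theorem, and attach the region $R_1\leq r<r_H$ of $\tilde g$. The result is a smooth slice with $\mu>0$ throughout the interior of a compact body, and with the spatial metric of \eqref{ext} for $r\geq R_0$.

This slice can be used in two ways. First, any smooth positive lapse equal to $\sqrt f$ for $r\geq R_0$ gives a static spacetime with the same $\mu$. By Result 2, its stresses violate the ANEC.

Second, we can realize $\mu$ by collisionless particles, with a smooth, isotropic, compactly supported distribution function proportional to $\mu$. With zero extrinsic curvature the constraints hold. The data have a smooth Einstein--Vlasov development \cite{CB,Ri}, which obeys the dominant energy condition. By uniqueness, it contains the region $|t|<\int_{R_0}^rd\tilde r/f$ of \eqref{ext}. Fix $R_2\in(R_0,r_H)$. Put $\varrho=\int_{R_2}^rd\tilde r/f$ outside $R_2$ and $\varrho=0$ inside, and extend $t$ to a function with timelike gradient that vanishes on the initial slice. For small $\delta$ and any $R\in(R_2,r_H)$, the region $|t|<\delta+\varrho$ inside $r=R$ is a source, by the argument of the previous subsection. Its duration is $2\delta+2\varrho(R)=\kappa^{-1}\ln(1/f(R))+O(1)$.

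\medskip\noindent\textbf{Result 3.} \emph{Let $0\leq\Lambda M^2\leq27/2$ and $\mathfrak g\geq2$. For some closed hyperbolic surface $\Sigma$ of genus $\mathfrak g$, the metric \eqref{ext} is the exact exterior of a smooth, compact, static body of positive energy density, with no cavity or horizon inside. It is also the exterior of a smooth compact body of collisionless matter that obeys the dominant energy condition and attains \eqref{log}.}

\subsection{Static Fluids beyond $R=3M$}

Finally, let $R>3M$, so that $c<0$ and necessarily $\Lambda<0$. For any $\Sigma$, consider
\begin{equation}\nonumber
ds^2=-N^2dt^2+r^2(d\sigma^2+h),\qquad r'=-\beta r,\qquad N'=-(\alpha+\beta)N,
\end{equation}
where $\sigma\geq0$ increases inwards and a prime denotes $d/d\sigma$. The field equations describe an anisotropic fluid with
\begin{equation}\label{nec}
4\pi r^2(\mu+P_r)=\beta'+\beta(\alpha+\beta),\qquad 8\pi r^2(\mu+P_\bot)=\alpha^2+2\alpha\beta-1-\alpha' .
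\end{equation}
The matching \eqref{forms} holds at $\sigma=0$ if $r=R$, $N=\beta=b$ and $\alpha=|c|$. Then $\alpha\beta=1-3M/R\in(0,1)$ there.

On $[0,|c|/2]$ put $\alpha=|c|-\sigma$. Define $\beta$ by letting the product $\alpha\beta$ be smooth and nondecreasing, with $\alpha\beta=1$ for $\sigma\geq|c|/2$. On this interval $\alpha$, $\beta$ and $\beta'$ are positive, so both expressions in \eqref{nec} are positive.

Continue smoothly with $\alpha=\tan\psi$ and $\beta=\cot\psi$, where $\psi>0$ and $\psi'\leq1$, and let $\psi'=1$ on a final interval that ends at $\psi=\pi/2$. The two expressions become $(1-\psi')/\sin^2\psi$ and $(1-\psi')/\cos^2\psi$, which are nonnegative. So the NEC holds everywhere.

On the final interval $r=r_1/\sin\psi$ for a constant $r_1$, and $N^2\propto r^2/r_1^2-1$. This is a locally anti-de Sitter black hole with a regular horizon at $r_1$. The optical distance $\int r\,d\sigma/N$ to the horizon diverges, so the optical metric is complete and (ii) and (iii) hold.

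\medskip\noindent\textbf{Result 4.} \emph{For every $\Sigma$, and every $R>3M$ with $f(R)>0$, there is a static source that obeys the NEC and has $\mathcal T=\infty$.}

\section{Conclusion}

We have studied sources of the hyperbolic vacuum without assuming that they are symmetric, static or fluid. For the exterior $\mathbb H^2$ used in \cite{HDO,Y}, an eternal source obeying the ANEC is impossible at $R<3M$ and exists at $R>3M$. Below this threshold the lifetime obeys the explicit bound \eqref{main}, and a longer lifetime forces the negative null energy \eqref{neg}. For $\Lambda\geq0$, every radius of the static region and every cross-section is covered, and the largest duration near the horizon is $\kappa^{-1}\ln(1/f(R))+O(1)$.

The violation of the weak energy condition found in \cite{HDO,Y} therefore cannot be avoided, for long, by any smooth and causally regular core. The negative rest-frame density, on the other hand, depends on the assumed symmetry, as Result 3 shows for compact cross-sections.

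Some points remain open. We have not decided the case $R=3M$, nor the range $8M/3\leq R<3M$ for quotients of $\mathbb H^2$; both occur only for $\Lambda<0$. The exact largest lifetime at a given radius is not determined, and our positive density bodies are not constructed for $\Sigma=\mathbb H^2$.

\end{document}
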